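\documentclass[11pt,a4paper,leqno]{article}
\usepackage{amsmath,amsthm,amsfonts}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{propos}[lemma]{Proposition}
\newtheorem{theor}[lemma]{Theorem}
\newtheorem{corol}[lemma]{Corollary}
\numberwithin{equation}{section}
\renewcommand{\qedsymbol}{\rule{2mm}{2mm}}
\newcommand{\FF}{\mathbb F}
\newcommand{\CC}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\bp}{\bar\psi}
\newcommand{\tC}{\widetilde C}
\begin{document}

\begin{center}
{\LARGE Idempotency of the $q$-Analogues of the\\[2mm]
Projective Young Symmetrizers}\\[7mm]
\parbox{5.4in}{Jones and Nazarov attached to each strict partition $\la$ a
$q$-analogue of the projective Young symmetrizer, and conjectured that it is an
idempotent up to a scalar. We prove that this is so if and only if
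$\la=(m,\ell-1,\ldots,2,1)$. The first counterexample is $\la=(3,2)$. We also
show that changing one factor in their construction gives an idempotent for every
standard shifted tableau, with a product formula for the scalar.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

The Young symmetrizers in the group ring of the symmetric group $S_n$ are
idempotents up to scalar factors. So are their $q$-analogues in the Hecke
algebra, found by Gyoja \cite{Gyo}. Cherednik \cite{Cher} obtained such elements
by the fusion procedure. One multiplies solutions of the Yang-Baxter equation
along a reduced decomposition of a permutation $w$, passes to a limit at a
singular point, and then cancels the leading term $T_w$.

The projective representations of $S_n$, due to Schur \cite{Sch}, are governed
by the crossed product $G_n$ of $S_n$ with a Clifford algebra \cite{Serg}.
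Nazarov \cite{Naz} constructed symmetrizers in $G_n$ by fusion. Jones and Nazarov
\cite{JN} did the same in the Hecke-Clifford algebra $G_n(q)$ of Olshanski
\cite{Olsh}, over a finite extension $\FF$ of $\CC(q)$. Let $\la$ be a strict
partition of $n$ with $\ell$ parts. To each standard shifted tableau $\La$ of
shape $\la$ they assigned an element $\psi_\La$ with leading term $T_{w_\La}$.
Their $q$-analogue of the symmetrizer comes from the row tableau $\La^r$:
\[
E_\la=\psi_{\La^r}\,T_{w_{\La^r}}^{\,-1}.
\]
At the end of \cite[Section 5]{JN} they conjectured that $E_\la$ is an idempotent
up to a multiplier from $\FF^*$, and noted that this holds in the limit $q\to1$.
The difficulty is that the left ideal generated by $\psi_{\La^r}$ is reducible in
general. All that follows formally is an equality $E_\la^2=z_\la E_\la$, where
$z_\la$ lies in a Clifford algebra with $\ell$ generators.

We settle the conjecture for every $\la$. By Theorem \ref{main}, \emph{the element
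$E_\la$ is an idempotent up to a multiplier from $\FF^*$ if and only if}
\begin{equation}\label{good}
\la=(m,\ell-1,\ell-2,\ldots,1)\quad\text{for some }m\ge\ell.
\end{equation}
Thus the conjecture is true for $n\le4$ and false for each $n\ge5$. The element
$z_\la$ is a scalar modulo $(q-1)^2$, so the failure cannot be seen in the
classical limit, nor to the first order around it.

There is a uniform remedy, which is to invert the permutation $w_\La$ instead of
the element $T_{w_\La}$. By Theorem \ref{idem}, \emph{for every standard tableau
$\La$ the element $F_\La=\psi_\La T_{w_\La^{-1}}$ satisfies
$F_\La^2=h_\la F_\La$}, where
\begin{equation}\label{hook}
h_\la=\prod_{k=1}^n\frac{1+q_k^{-1}}{q^{c_k}+q^{-c_k}}\cdot
\prod_{i=1}^\ell\,[\la_i]!\cdot
\prod_{i<j}\frac{[\la_i+\la_j]}{[\la_i-\la_j]}\,.
\end{equation}
Here $c_k$ are the contents of the boxes of $\la$, and $q_k$ is defined by
(\ref{qk}). The elements $F_{\La^r}$ and $E_\la$ have the same limit at $q=1$.

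Idempotents of another kind, polynomial in the Jucys-Murphy elements, were
constructed by Li and Shi \cite{LS}, and at $q=1$ also by Kashuba, Molev and
Serganova \cite{KMS}. The work closest to ours is that of Jing, Kashuba, Liu,
Molev and Zhang \cite{JKLMZ}. They obtain these idempotents by consecutive
evaluations of a product taken along the longest permutation. The antiautomorphism
$T_k\mapsto-T_k^{-1}$, $C_k\mapsto C_k$ turns their formula into our Proposition
\ref{column}, except that the limit is taken in a different way. In particular
the constant (\ref{hook}) is theirs; it is also closely related to the Schur
elements of \cite{WW,LS2}. We include a direct proof of that proposition. The
criterion (\ref{good}), and the idempotents $F_\La$ for tableaux other than the
column tableau, appear to be new.

In Section 2 we collect the results of \cite{JN} on which our proofs rest.
Section 3 treats the elements $F_\La$. In Section 4 we express the commutators of
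$z_\la$ with the Clifford generators, and deduce that (\ref{good}) is sufficient.
In Section 5 we write the second order term of $z_\la$ at $q=1$ through the odd
Jucys-Murphy elements of Sergeev \cite{Serg2}. In Section 6 we show that this term
is not a scalar when (\ref{good}) fails.

\section{The Algebra \boldmath{$G_n'(q)$} and the Elements \boldmath{$\psi_\La$}}

Let $q$ be an indeterminate. Put $\ve=q-q^{-1}$, $[m]=(q^m-q^{-m})/\ve$ and
$[m]!=[1]\cdots[m]$. Write $[m]_{q^2}$ for $[m]$ with $q$ replaced by $q^2$, and
let $\FF$ be generated over $\CC(q)$ by square roots of
$[2]_{q^2},\ldots,[n]_{q^2}$. The $\FF$-algebra $G=G_n'(q)$ has even generators
$T_1,\ldots,T_{n-1}$ obeying the braid relations, and pairwise anticommuting odd
generators $C_1,\ldots,C_n$, with
\[
T_k^2=1+\ve T_k,\quad C_k^2=-1,\quad T_kC_k=C_{k+1}T_k,\quad
T_kC_l=C_lT_k\ \ (l\ne k,k+1).
\]
It follows that $T_kC_{k+1}=C_kT_k-\ve(C_k-C_{k+1})$. Let $\Cl$ be the subalgebra
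generated by $C_1,\ldots,C_n$. The group $S_n$ acts on it by permuting the
generators. The products $CT_u$, where $C=C_{k_1}\cdots C_{k_p}$ with
$k_1<\cdots<k_p$ and $u\in S_n$, form a basis of $G$. In terms of the Bruhat order,
\begin{equation}\label{tri}
T_u\,C\in u(C)\,T_u+\sum_{v<u}\Cl\cdot T_v\,.
\end{equation}
Denote by $\langle g\rangle_u\in\FF$ the coefficient of the basis element $T_u$ in
$g$. Let $w_0$ be the longest permutation, and $T_0=T_{w_0}$. The usual property
of the Hecke algebra basis gives $\langle gT_0\rangle_1=\langle g\rangle_{w_0}$.

The Jucys-Murphy elements are $J_1=1$ and
$J_{k+1}=(T_k-\ve C_kC_{k+1})J_kT_k$. By \cite[Proposition 3.5]{JN} they commute
pairwise, $J_k$ commutes with $C_l$ for $l\ne k$ and with $T_l$ for $l\neq k-1,k$,
and
\begin{equation}\label{JM}
C_kJ_k=J_k^{-1}C_k,\qquad T_kJ_{k+1}=J_kT_k+\ve(1+C_kC_{k+1})J_{k+1}.
\end{equation}
Let $\alpha$ be the antiautomorphism of $G$ with $T_k\mapsto T_{n-k}$ and
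$C_k\mapsto C_{n+1-k}$. Put $\alpha'(g)=T_0^{-1}\alpha(g)T_0$.

\begin{lemma}\label{anti}
a) If $b\le k$ and $R=T_b\cdots T_{k-1}$, then $J_k=C_k^{-1}R^{-1}C_bJ_bR$.

\noindent
b) We have $\alpha'(T_k)=T_k$, $\alpha'(C_k)=C_kJ_k$ and $\alpha'(J_k)=J_k$.
\end{lemma}

\begin{proof}
Since $T_k-\ve C_kC_{k+1}=C_{k+1}^{-1}T_k^{-1}C_k$, part (a) follows by iterating
the definition of $J_k$. We have $T_{n-k}T_0=T_0T_k$ and $C_nT_0=T_0C_1$, so
$\alpha'$ fixes $T_k$ and $C_1$. Take $R=T_1\cdots T_{k-1}$ and
$R'=T_{k-1}\cdots T_1$. Then $C_k=R'C_1R'^{-1}$, and (a) gives
$\alpha'(C_k)=R^{-1}C_1R=C_kJ_k$. Therefore
$\alpha'(J_k)=R'C_1R'^{-1}\,\alpha'(C_k)^{-1}=C_kJ_k^{-1}C_k^{-1}=J_k$.
\end{proof}

The shifted diagram of $\la$ consists of the boxes $(i,j)$ with $i\le j<i+\la_i$.
The content of $(i,j)$ is $j-i$, and the boxes of content $0$ are called diagonal.
The standard tableaux $\La^r$ and $\La^c$ are filled by rows and by columns. For
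a standard tableau $\La$ define $s_\La,w_\La\in S_n$ by $s_\La\cdot\La=\La^c$ and
$s_\La w_\La=w_0$. Thus $w_\La^{-1}(k)>w_\La^{-1}(l)$ exactly when $k$ precedes
$l$ in the reading of $\La$ by columns. If the entry $k$ has content $c=c_k$, put
\begin{equation}\label{qk}
q_k=[c+1]_{q^2}-[c]_{q^2}-\ve\sqrt{[c+1]_{q^2}[c]_{q^2}}\,.
\end{equation}
Then $q_k+q_k^{-1}=\omega_c$, where
$\omega_c=2(q^{2c+1}+q^{-2c-1})/(q+q^{-1})$. Introduce the functions
\[
\psi_k(x,y)=T_k+\frac{\ve}{x^{-1}y-1}+\frac{\ve\,C_kC_{k+1}}{xy-1},\qquad
\beta(x,y)=1-\frac{\ve^2xy}{(x-y)^2}-\frac{\ve^2xy}{(xy-1)^2}.
\]
With $\hat x=x+x^{-1}$, a direct calculation gives
\begin{equation}\label{beta}
\beta(x,q_k^{\pm1})=
\frac{(\hat x-\omega_{c+1})(\hat x-\omega_{c-1})}{(\hat x-\omega_c)^2},\qquad
\omega_c-\omega_d=\frac{2\ve^2\,[c+d+1]\,[c-d]}{q+q^{-1}}.
\end{equation}
By \cite[Lemma 4.1]{JN} there are rational functions $\Psi_u(x_1,\ldots,x_n)$,
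$u\in S_n$, such that $\Psi_{s_k}=\psi_k(x_{k+1},x_k)$ and
\begin{equation}\label{cocycle}
\Psi_{uv}(x_1,\ldots,x_n)=\Psi_u(x_1,\ldots,x_n)\,\Psi_v(x_{u(1)},\ldots,x_{u(n)})
\end{equation}
whenever the lengths of $u$ and $v$ add up. By (\ref{tri}), $\Psi_u$ is $T_u$ plus
terms $CT_v$ with $v<u$. Let $\mathcal F$ be the set of points at which
$\beta(x_k,x_l)=0$ and $x_k+x_l\neq0$ for all entries $k,l$ adjacent in a row of
$\La$. By \cite[Theorem 4.4]{JN}, the restriction of $\Psi_{w_\La}$ to
$\mathcal F$ is regular at $(q_1,\ldots,q_n)$. Its value there is the even element
$\psi_\La$, with leading term $T_{w_\La}$.

The next statement summarizes Propositions 2.2, 4.5, 5.5, 6.1, Theorem 6.2 and
Corollaries 6.4, 6.8 of \cite{JN}.

\begin{propos}\label{known}
a) The elements $C\psi_\La$, with $\La$ standard of shape $\la$, form a basis of a
left ideal $V_\la$. It is a sum of $2^{\lfloor\ell/2\rfloor}$ copies of an
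irreducible graded module $U_\la$. The algebra $G$ is semisimple and acts
faithfully on the sum of all $V_\la$.

\noindent
b) We have $J_k\psi_\La=q_k^{-1}\psi_\La$.

\noindent
c) The product $\psi_k(q_k,q_{k+1})\psi_\La$ is zero if $s_k\cdot\La$ is not
standard. Otherwise it is $\psi_{s_k\cdot\La}$ or
$\beta(q_k,q_{k+1})\psi_{s_k\cdot\La}$, according as $s_kw_\La$ is longer or
shorter than $w_\La$. We have $\psi_\La=M_\La\psi_{\La^c}$ for some invertible
$M_\La\in G$.

\noindent
d) If $d$ is a diagonal entry of $\La$, then
$C_d\psi_\La=\psi_\La C_{w_\La^{-1}(d)}$.

\noindent
e) We have $\alpha(\psi_{\La^c})=\psi_{\La^c}$.
\end{propos}

Only $\psi_{\La^c}$ has a leading term of maximal length. So for $v\in V_\la$ the
coefficient of $C\psi_{\La^c}$ in $v$ equals the coefficient of $CT_0$.

\section{The Idempotents \boldmath{$h_\la^{-1}F_\La$}}

Let $Z_\La\subset\Cl$ be generated by the $C_d$, where $d$ runs through the
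diagonal entries of $\La$. On $C\psi_\La$ the element $J_k$ has eigenvalue $q_k$ if
$C$ contains $C_k$, and $q_k^{-1}$ otherwise. The sequence of contents determines
$\La$, and $q_k=q_k^{-1}$ only if $c_k=0$. Hence in the sum of all $V_\la$ the
joint eigenspace of $J_1,\ldots,J_n$ containing $\psi_\La$ is $Z_\La\psi_\La$. Let
$e_\La\in G$ be the projector onto it, that is the product over $k$ of the spectral
projectors of $J_k$ for the eigenvalues $q_k^{-1}$.

We first find $\langle e_\La\rangle_1$, using a recursion for partial traces of
the kind known for Hecke algebras; cf.\ \cite{IO}.

\begin{lemma}\label{weight}
We have $\langle e_\La\rangle_1=h_\la^{-1}$, where $h_\la$ is given by
{\em(\ref{hook})}.
\end{lemma}

\begin{proof}
Let $G_{(k)}$ be generated by $T_1,\ldots,T_{k-1},C_1,\ldots,C_k$. Let $P_k$ be the
projection in $G_{(k)}$ which keeps the basis elements $CT_u$ with $u\in S_{k-1}$
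and kills the others. Its kernel is spanned by $G_{(k-1)}T_{k-1}G_{(k-1)}$ and the
left multiple of this set by $C_k$. So $P_k$ is a map of $G_{(k-1)}$-bimodules,
commuting with left multiplication by $C_k$. For $g\in G_{(k)}$, the element
$P_{k+1}(T_kgT_k)$ is $P_k(g)$ with $C_k$ replaced by $C_{k+1}$. This is checked on
the basis by the quadratic and braid relations. We claim that
\begin{equation}\label{mk}
m_k:=P_k\bigl(J_k(x-J_k)^{-1}\bigr)=\frac1{x-1}\prod_{l<k}\beta(x,J_l)^{-1}.
\end{equation}
This is clear for $k=1$. Assume it for $k$, and put $T=T_k$, $Q=C_kC_{k+1}$ and
\[
r=(x-J_k)^{-1},\quad\bar r=(x-J_k^{-1})^{-1},\quad r'=(x-J_{k+1})^{-1}.
\]
By (\ref{JM}) we have $Tr'=rT+\ve(r+Q\bar r)J_{k+1}r'$. Hence
\[
P_{k+1}(Tr')=\ve(r+Q\bar r)\,m_{k+1},\qquad
P_{k+1}(TJ_{k+1}r')=x\,P_{k+1}(Tr').
\]
Multiplying the same identity on the left by $T$ gives
\[
r'+\ve Tr'=TrT+\ve\,TJ_{k+1}r'\,r+\ve\,TQ\,J_{k+1}r'\,\bar r.
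\]
Apply $P_{k+1}$, using $TQ=-QT+\ve(Q-1)$, $Q^2=-1$, and the fact that $m_{k+1}$
commutes with $G_{(k)}$. The terms with $Q$ cancel, leaving
\[
P_{k+1}(r')-P_k(r)=\ve^2(xr^2-r+x\bar r^2-\bar r)\,m_{k+1}.
\]
After multiplication by $x$ this reads $\beta(x,J_k)\,m_{k+1}=m_k$, which proves
(\ref{mk}).

Let $\La'$, of shape $\mu$, be obtained by removing $n$ from the row $i$ of $\La$.
Put $c=c_n=\mu_i$ and $y=q_n^{-1}$. Then $P_n(e_\La)$ is the residue of
$y^{-1}e_{\La'}m_n$ at $x=y$. By (\ref{beta}) and $\omega_{-1}=\omega_0$, the
product in (\ref{mk}) telescopes along the rows:
\[
e_{\La'}m_n=\frac{e_{\La'}}{x-1}\prod_{\mu_j>0}
\frac{\hat x-\omega_{\mu_j-1}}{\hat x-\omega_{\mu_j}}.
\]
When $c>0$ use $(y-1)(y-y^{-1})=(1+y)(\omega_c-\omega_0)$. When $c=0$ the pole comes
from the factor $x-1$. In both cases
\[
\frac{\langle e_\La\rangle_1}{\langle e_{\La'}\rangle_1}=
\frac{q^c+q^{-c}}{(1+y)[c+1]}\prod_{j\ne i}
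\frac{[c+\mu_j]\,[c-\mu_j+1]}{[c+\mu_j+1]\,[c-\mu_j]}=\frac{h_\mu}{h_\la}.
\]
The lemma follows by induction on $n$.
\end{proof}

\begin{propos}\label{column}
We have $\psi_{\La^c}T_0=h_\la e_{\La^c}$.
\end{propos}

\begin{proof}
Put $Y=\psi_{\La^c}T_0$. Then $J_kY=q_k^{-1}Y$ and $\alpha'(Y)=Y$, so
$YJ_k=q_k^{-1}Y$ by Lemma \ref{anti}. Thus $Y$ kills every joint eigenspace except
$Z_{\La^c}\psi_{\La^c}$, and $Y\psi_{\La^c}=y\psi_{\La^c}$ for an even
$y\in Z_{\La^c}$. For a diagonal entry $d$ we have
\[
C_dY=\psi_{\La^c}\alpha(C_d)T_0=YC_dJ_d=YJ_d^{-1}C_d=YC_d.
\]
Hence, by Proposition \ref{known}(d),
\[
C_d\,y\,\psi_{\La^c}=YC_d\psi_{\La^c}=Y\psi_{\La^c}C_{w_0(d)}=y\,C_d\psi_{\La^c}.
\]
An even monomial containing $C_d$ anticommutes with $C_d$, so $y$ is a scalar. By
faithfulness $Y=y\,e_{\La^c}$. Since $\langle Y\rangle_1=1$, Lemma \ref{weight}
gives $y=h_\la$.
\end{proof}

\begin{corol}\label{sandwich}
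Let $g\in G$. Define $y\in Z_{\La^c}$ by
$e_{\La^c}T_0^{-1}g\,\psi_\La=y\,\psi_{\La^c}$. Then
$\psi_\La\,g\,\psi_\La=h_\la\,s_\La^{-1}(y)\,\psi_\La$.
\end{corol}

\begin{proof}
By Proposition \ref{column} the left hand side is $h_\la M_\La\,y\,\psi_{\La^c}$.
By Proposition \ref{known}(d) this is
$h_\la\psi_\La w_0(y)=h_\la s_\La^{-1}(y)\psi_\La$.
\end{proof}

\begin{theor}\label{idem}
For every standard tableau $\La$ of shape $\la$, the element
$F_\La=\psi_\La T_{w_\La^{-1}}$ satisfies $F_\La^2=h_\la F_\La$. If $\gamma$ is a
minimal even idempotent of $Z_\La$, then $h_\la^{-1}\gamma F_\La$ is an idempotent
which generates a left ideal isomorphic to $U_\la$.
\end{theor}

\begin{proof}
Write $s=s_\La$ and $w=w_\La$. Then $T_0^{-1}T_{w^{-1}}=(T_{s^{-1}})^{-1}$, which
is $T_s$ plus shorter terms. So the vector $T_0^{-1}T_{w^{-1}}\psi_\La$ of $V_\la$
is $T_0$ plus shorter terms, and $e_{\La^c}$ maps it to $\psi_{\La^c}$. Corollary
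\ref{sandwich} gives $F_\La\psi_\La=h_\la\psi_\La$, whence the first claim.

We have $\gamma\psi_\La=\psi_\La\gamma'$ with $\gamma'=w^{-1}(\gamma)$. Hence
$F_\La\gamma\psi_\La=h_\la\gamma\psi_\La$ and $(\gamma F_\La)^2=h_\la\gamma F_\La$.
The left ideal $G\gamma F_\La$ is isomorphic to $V_\la\gamma'$. The identity of
$Z_\La$ is a sum of $2^{\lfloor\ell/2\rfloor}$ orthogonal idempotents conjugate to
$\gamma$, so $V_\la\gamma'\cong U_\la$ by Proposition \ref{known}(a).
\end{proof}

\section{On the Square of the Element \boldmath{$E_\la$}}

From now on $\psi,w,s,Z$ stand for $\psi_\La,w_\La,s_\La,Z_\La$ with $\La=\La^r$.
By Corollary \ref{sandwich} there is an even element $z_\la\in Z$ such that
\[
E_\la\psi=z_\la\psi,\qquad E_\la^2=z_\la E_\la.
\]
The vectors $C\psi$ are linearly independent. So $E_\la$ is an idempotent up to a
multiplier from $\FF^*$ if and only if $z_\la\in\FF^*$. For $1\le b\le n$ put
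\[
R_b=T_b\cdots T_{n-1},\qquad\tC_b=R_bC_nR_b^{-1}.
\]

\begin{propos}\label{bracket}
Let $b$ be a diagonal entry of $\La^r$, and $y=C_bz_\la-z_\la C_b$. Then
\[
y\,\psi=E_\la(\tC_b-C_b)\,\psi.
\]
If $a<b$ is another diagonal entry, then
\[
(C_ay+yC_a)\,\psi=E_\la(\tC_a-C_a)(\tC_b-C_b)\,\psi.
\]
\end{propos}

\begin{proof}
Put $b'=w^{-1}(b)$. In the reading of $\La^r$ by columns, $b$ precedes all larger
entries. So $w=s_b\cdots s_{n-1}w'$, where the lengths add up and $w'(b')=n$. Then
$T_{w'}=T_uT_{n-1}\cdots T_{b'}$ with $u\in S_{n-1}$, which gives
$T_{w'}C_{b'}=C_nT_{w'}$. Hence $T_wC_{b'}=\tC_bT_w$, and by Proposition
\ref{known}(d)
\[
C_bE_\la=\psi\,C_{b'}T_w^{-1}=E_\la\tC_b.
\]
Now suppose that $E_\la g\psi=y'\psi$ with $y'\in Z$. Multiplying on the left by
$C_b$, or on the right by $C_{b'}$, we get
\[
C_by'\psi=E_\la\tC_b\,g\psi,\qquad y'C_b\psi=E_\la\,gC_b\psi.
\]
The case $g=1$ gives the first equality. For the second, use these two formulas
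with $a$ in place of $b$ and with $g=\tC_b-C_b$. This $g$ is odd and involves only
generators with indices at least $b$, so it anticommutes with $C_a$.
\end{proof}

\begin{corol}\label{suff}
If $\la$ has the form {\em(\ref{good})}, then $z_\la$ is a scalar.
\end{corol}

\begin{proof}
Let $b=\La^r(i,i)$ with $i\ge2$. Let $W$ be spanned by those $C\psi_\La$ for which
$\La$ has the same first $i-1$ rows as $\La^r$. By Proposition \ref{known}(c), $W$
is stable under $\Cl$ and $T_b,\ldots,T_{n-1}$. In each such $\La$ the entry $b$ is
in the box $(i,i)$, and by (\ref{good}) the entry $n$ is in $(\ell,\ell)$. So
$J_b=J_n=1$ on $W$, and Lemma \ref{anti}(a) shows that $\tC_b=C_b$ on $W$. By
Proposition \ref{bracket}, $z_\la$ commutes with $C_b$. Thus $z_\la$ is even and
involves no generator other than $C_1$.
\end{proof}

\section{The Degeneration at \boldmath{$q=1$}}

Let $\OO\subset\FF$ be the local ring of a place over $q=1$. No $[m]_{q^2}$ with
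$m\ge1$ vanishes at $q=1$, so $\ve$ generates the maximal ideal of $\OO$. Let
$G_\OO$ be the $\OO$-span of the basis $CT_u$. Then $G_\OO/\ve G_\OO$ is the crossed
product $G_n$ of $S_n$ with the complex Clifford algebra, which we still denote by
$\Cl$. Put $\kappa_c=c(c+1)/2$. We have $q_k^{\mp1}=1\pm\ve u_k+O(\ve^2)$, where
$u_k$ depends only on $c_k$ and $u_k^2=2\kappa_{c_k}$.

The element $(J_k-1)/\ve$ lies in $G_\OO$, and its distinct eigenvalues stay
distinct at $q=1$. Hence $e_{\La^c}\in G_\OO$. As $h_\la$ is a unit of $\OO$,
Proposition \ref{column} gives $\psi_{\La^c}\in G_\OO$. In Proposition
\ref{known}(c) the factor $\psi_k(q_k,q_{k+1})$ lies in $G_\OO$, because
$c_k\ne c_{k+1}$. If $s_k\cdot\La$ is standard then $|c_k-c_{k+1}|\ge2$, and
$\beta(q_k,q_{k+1})$ is a unit by (\ref{beta}). So every $\psi_\La$ lies in
$G_\OO$. Denote its image in $G_n$ by $\bp_\La$. The elements $C\bp_\La$ form a
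basis of a left ideal $\bar V_\la$, and $s_k\bp_\La$ lies in
$\Cl\,\bp_\La+\Cl\,\bp_{s_k\cdot\La}$. The second summand is absent if
$s_k\cdot\La$ is not standard. Define a linear functional on $G_n$ by
\[
\tau(g)=\langle g\bp\rangle_w=\langle s\,g\,\bp\rangle_{w_0}.
\]
This is the coefficient of $\bp_{\La^c}$ in $sg\bp$. On $\Cl$ it gives the scalar
term.

For $i\neq j$ put $t_{ij}=(C_i-C_j)\cdot(i\,j)/\sqrt2$, and let $t_{ii}=0$. For
distinct $i,j$ we have $t_{ji}=-t_{ij}$ and $t_{ij}^2=1$, and $t_{ij}$ anticommutes
with every $C_k$. Conjugation by a permutation permutes the indices of $t_{ij}$.
Consequently
\begin{equation}\label{spin}
t_{ij}\,t_{kl}=-\,t_{u(k)u(l)}\,t_{ij},\qquad u=(i\,j).
\end{equation}
Put $\xi_k=\sum_{i<k}t_{ik}$ and $\eta_k=\sum_{i>k}t_{ki}$. The $\xi_k$ are the odd
Jucys-Murphy elements of \cite{Serg2}; they pairwise anticommute by (\ref{spin}).

\begin{propos}\label{second}
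We have $h_\la^{-1}z_\la=1+O(\ve)$. For diagonal entries $a<b$ of $\La^r$, the
coefficient of $C_aC_b$ in $h_\la^{-1}z_\la$ is
$-\frac12\ve^2\,\tau(\eta_a\eta_b)+O(\ve^3)$. All non-scalar terms of
$h_\la^{-1}z_\la$ are $O(\ve^2)$.
\end{propos}

\begin{proof}
For $g\in G_\OO$ write $E_\la g\psi=h_\la\,\Phi(g)\,\psi$ with $\Phi(g)\in Z$. By
Corollary \ref{sandwich}, the coefficients of $\Phi(g)$ are coefficients of
elements $CT_0$ in $T_0^{-1}T_w^{-1}g\psi$. So they lie in $\OO$. At $q=1$ the
scalar term of $\Phi(g)$ is $\tau(g)$, and $\Phi(1)=1$.

We have $\tC_b=T_b\tC_{b+1}T_b^{-1}$ and
$T_bC_{b+1}T_b^{-1}=C_b-\ve(C_b-C_{b+1})T_b^{-1}$. Descending induction on $b$ gives
$\tC_b-C_b=-\sqrt2\,\ve\,\eta_b+O(\ve^2)$. In the notation of Proposition
\ref{bracket}, we conclude that $h_\la^{-1}(C_ay+yC_a)$ is $O(\ve^2)$, with scalar
term $2\ve^2\tau(\eta_a\eta_b)+O(\ve^3)$. On the other hand, an even monomial $C$ in
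$z_\la$ contributes $4C_aC_bC$ to $C_ay+yC_a$ if it contains both $C_a$ and $C_b$,
and nothing otherwise. It remains to note that $(C_aC_b)^2=-1$.
\end{proof}

We now give three rules for computing with $\tau$. Identify each index with the
box it occupies in $\La^r$. For a set $\Sigma$ of boxes, let $S(\Sigma)$ be its
permutation group, and let $G(\Sigma)\subset G_n$ be generated by $S(\Sigma)$ and
the $C_x$ with $x\in\Sigma$. Consider two operations on a shifted diagram: keeping
several consecutive rows, and keeping an initial segment of the reading by columns.
Call $\Sigma$ \emph{admissible} if it is obtained from $\la$ by a sequence of these
operations. Then $\Sigma$ is itself a shifted diagram, with the same contents, and
has its own functional $\tau_\Sigma$ on $G(\Sigma)$.

\begin{lemma}\label{restr}
Let $\Sigma$ be admissible and $g\in G(\Sigma)$. Then

\noindent
a) $\tau(g)=\tau_\Sigma(g)$;\qquad b) $\tau(gC_x)=0$ for any box $x\notin\Sigma$.
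\end{lemma}

\begin{proof}
We have $\tau(g)=\langle gY\rangle_1$ for $Y=\bp w^{-1}$. Both claims follow if the
terms $Cu$ of $Y$ with $u\in S(\Sigma)$ add up to the element $Y$ of the diagram
$\Sigma$. It suffices to prove this for a single operation.

Let $\Sigma$ consist of consecutive rows. Write $w=w'd$, where $d$ is the shortest
element of $S(\Sigma)w$. Then $w'\in S(\Sigma)$ is the permutation $w$ of the
diagram $\Sigma$. Factorize $\Psi_w=\Psi_{w'}\Psi_d$ by (\ref{cocycle}). The lower
terms of $\Psi_d$ belong to other cosets of $S(\Sigma)$. So the part of $\Psi_w$
supported on $S(\Sigma)w$ is $\Psi_{w'}T_d$.

Let $\Sigma$ be an initial segment of the reading by columns. Then
$K=w^{-1}(\Sigma)$ consists of the last $|\Sigma|$ indices. Write $w=dw'$, where $d$
is the shortest element of $wS(K)=S(\Sigma)w$. The map $d:K\to\Sigma$ is increasing,
and it identifies $w'\in S(K)$ with the permutation $w$ of the diagram $\Sigma$.
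Factorize $\Psi_w=\Psi_d\Psi_{w'}$, and write the second factor as $\sum y_vT_v$
with $y_v\in\Cl$. By (\ref{tri}), the part of $\Psi_w$ supported on $wS(K)$ is
$\sum d(y_v)T_{dv}$.

In both cases the factor $\Psi_{w'}$ is the function which defines $\psi$ for the
diagram $\Sigma$. Forgetting the variables outside $\Sigma$ maps $\mathcal F$ and the
point $(q_1,\ldots,q_n)$ to their counterparts for $\Sigma$. Evaluating along
$\mathcal F$ and then setting $q=1$, we obtain the assertion about $Y$.
\end{proof}

For a box $x$ of content $c$ put $\Gamma_x=u_xC_x/\sqrt2$, so that
$\Gamma_x^2=-\kappa_c$. The recursion for $J_k$ shows that $(J_k-1)/\ve$ becomes
$\sqrt2\,C_k\xi_k$ at $q=1$. So by Proposition \ref{known}(b), for every standard
$\La$,
\begin{equation}\label{eigen}
\sqrt2\,C_k\xi_k\,\bp_\La=u_k\bp_\La\,.
\end{equation}
In particular $\xi_x\bp=-\Gamma_x\bp$. On $\Cl\,\bp_\La$ we have
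$\xi_k^2=\kappa_{c_k}$, and $\xi_k=0$ if $c_k=0$.

Let $\xi_x^c$ be the sum of $t_{yx}$ over the boxes $y$ preceding $x$ in the reading
by columns. For $x\in\Sigma$ put $\theta_x^\Sigma=\sum_{y\in\Sigma}t_{xy}$. By
(\ref{spin}), $\theta_x^\Sigma$ anticommutes with $t_{yy'}$ for
$y,y'\in\Sigma\setminus\{x\}$, and
\begin{equation}\label{swap}
t_{xy}\,\theta_x^\Sigma=-\,\theta_y^\Sigma\,t_{xy}\qquad(x,y\in\Sigma).
\end{equation}

\begin{lemma}\label{left}
Let $g'\in G_n$ be arbitrary.

\noindent
a) For a box $x$ of content $c$ we have $\tau(\xi_x^cg')=\tau(\Gamma_xg')$ and
$\tau((\xi_x^c)^2g')=\kappa_c\tau(g')$.

\noindent
b) Let $\Sigma$ be an initial segment of the reading by columns with only one
removable box, of content $c$. Let $x\in\Sigma$ and $g\in\Cl\cdot G(\Sigma)$. Then
$\tau(g(\theta_x^\Sigma)^2g')=\kappa_c\tau(gg')$. If $c=0$, then
$\tau(g\,\theta_x^\Sigma g')=0$.
\end{lemma}

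\begin{proof}
Let $f(v)$ be the coefficient of $\bp_{\La^c}$ in $v\in\bar V_\la$. Our basis is an
eigenbasis for $C_k\xi_k$, so $f(\sqrt2\,C_k\xi_kv)=u_kf(v)$ by (\ref{eigen}), with
$u_k$ taken for $\La^c$. Replacing $v$ by $C_kv$ gives
$f(\xi_kv)=f(u_kC_kv)/\sqrt2$. Since $s\,\xi_x^c\,s^{-1}=\xi_{s(x)}$, this is the
first equality in (a). The second follows by applying it twice.

Put $N=|\Sigma|$. Let $W$ be spanned by those $C\bp_\La$ for which $1,\ldots,N$ fill
$\Sigma$, and $W'$ by the other basis vectors. Both spaces are stable under $\Cl$
and $S_N$, and $f$ vanishes on $W'$. On $W$ we have $\xi_N^2=\kappa_c$, and
$\xi_N=0$ if $c=0$. Since $s\,\theta_x^\Sigma s^{-1}$ is conjugate to $-\xi_N$ under
$S_N$, part (b) follows.
\end{proof}

\begin{lemma}\label{row}
Let $y_0,y_1,\ldots$ be the boxes of a row of $\la$, from left to right. For $j\ge1$,
\[
t_{y_0y_j}\,\bp=-\Bigl(\frac{\Gamma_{y_j}}{j}+
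\sum_{i=1}^{j-1}\frac{\Gamma_{y_i}}{i(i+1)}\Bigr)\bp.
\]
\end{lemma}

\begin{proof}
We compute with operators on $\Cl\,\bp$, which is stable under the permutations of
the row. Write $\zeta_i=\xi_{y_i}$ and $t=t_{y_jy_{j+1}}$. By (\ref{spin}) we have
$t\zeta_j+\zeta_{j+1}t=1$, so $t\zeta_j^2-\zeta_{j+1}^2t=\zeta_j-\zeta_{j+1}$. As
$\zeta_i^2=\kappa_i$, we get $t=(\zeta_{j+1}-\zeta_j)/(j+1)$. Now we prove by
induction that
\[
t_{y_0y_j}=\frac{\zeta_j}j+\sum_{i=1}^{j-1}\frac{\zeta_i}{i(i+1)}.
\]
For $j=1$ this holds since $\zeta_0=0$. If it holds for $j$, then the
anticommutator of $t_{y_0y_j}$ and $t$ is $-1$. So
$t_{y_0y_{j+1}}=-t\,t_{y_0y_j}t=t_{y_0y_j}+t$, as required. Finally
$\zeta_i\bp=-\Gamma_{y_i}\bp$.
\end{proof}

\section{The Non-Scalar Part of the Element \boldmath{$z_\la$}}

Until the final theorem we assume that
\begin{equation}\label{shape}
\la=(k,m,p-1,p-2,\ldots,1),\qquad k>m>p\ge1.
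\end{equation}
Denote the boxes of the first row by $a_0,\ldots,a_{k-1}$ and those of the second
row by $b_0,\ldots,b_{m-1}$. Write $a=a_0$ and $b=b_0$. For $1\le j\le m$ the set
$\Sigma_j=\{a_0,\ldots,a_j,b_0,\ldots,b_{j-1}\}$ is an admissible diagram of shape
$(j+1,j)$. Put
\[
\Theta_j=\theta_a^{\Sigma_j},\qquad H_j=\sum_{i=1}^{j-1}t_{bb_i},\qquad
A_j=\sum_{i=1}^{j}\frac{\Gamma_{a_i}}{i(i+1)},\qquad
B_j=\sum_{i=1}^{j-1}\frac{\Gamma_{b_i}}{i(i+1)}.
\]
By Lemma \ref{row} we have, in $\la$ and in any $\Sigma_i$ containing the boxes
involved,
\begin{equation}\label{right}
t_{aa_{j+1}}\bp=-\Bigl(A_j+\frac{\Gamma_{a_{j+1}}}{j+1}\Bigr)\bp,\qquad
H_j\bp=-jB_j\bp.
\end{equation}
Introduce the numbers
\[
\nu_j=\tau(A_j\Theta_j),\qquad\rho_j=\tau(B_j\Theta_j),\qquad
\sigma_j=\tau(\Gamma_{a_1}\Theta_j).
\]
They vanish for $j=1$, by Lemma \ref{left}(b) applied to $\Sigma_1$.

\begin{lemma}\label{rec}
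Let $1\le j<m$, $x=a_{j+1}$ and $y=b_j$. For any odd $g\in G(\Sigma_j)$,
\begin{equation}\label{rec1}
\tau(g\,\Theta_{j+1})=\frac{2j+3}{2j+2}\,\tau(g\,\Theta_j)-\frac12\,\tau(gA_j).
\end{equation}
Furthermore,
\begin{equation}\label{rec2}
\tau(\Gamma_x\Theta_{j+1})=\frac{(j+2)(j+2\nu_j)}{4j},\qquad
\tau(\Gamma_y\Theta_{j+1})=\frac{j-2\nu_j}4.
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{restr}(a) we may work in the diagram $\Sigma_{j+1}$. Its reading by
columns ends with $x,y$. Write $\Theta=\Theta_j$, $t=t_{ax}$, $\Theta'=\Theta+t$,
$\xi=\xi_x^c$ and $\xi'=\xi_y^c=\xi_y$. Then $\Theta_{j+1}=\Theta'+t_{ay}$, and
(\ref{swap}) gives
\begin{equation}\label{two}
t\,\Theta'=\xi\,t,\qquad t_{ay}\Theta'=\xi'\,t_{ay}-1.
\end{equation}
In any standard tableau of shape $(j+2,j+1)$ the last entry has content $j$, and the
preceding entry has content $j+1$ or $j-1$. Also, $-\Theta'$ is conjugate to the odd
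Jucys-Murphy element of that preceding entry. So on the module $\bar V_{(j+2,j+1)}$
we have $\xi'^2=\kappa_j$, while $D=\Theta'^2-\kappa_j$ satisfies $D(D-1)=j(j+1)$.
Using the second equality in (\ref{two}) twice, we get $t_{ay}D=-\xi'-\Theta'$.
Hence on this module
\[
\Theta_{j+1}=\Theta'-\frac{(\xi'+\Theta')(D-1)}{j(j+1)}.
\]
The first equality in (\ref{two}) gives
\[
\Theta'^2=\Theta^2+(\Theta+\xi)\,t,\qquad
\Theta'^3=\Theta^2\Theta'+\Theta\,\xi\,t+\xi^2t.
\]
Let $g$ be any odd element of $\Cl\cdot G(\Sigma_j)$. It anticommutes with $\xi$ and
$\xi'$, and $\xi'$ commutes with $\Theta^2$. So in computing $\tau(g\Theta_{j+1})$,
Lemma \ref{left} lets us replace $\Theta^2$ by $\kappa_{j-1}$ and $\xi^2$ by
$\kappa_{j+1}$. The result is
\begin{equation}\label{key}
\tau(g\,\Theta_{j+1})=\tau\Bigl(g\Bigl(\frac{j+1}j\,\Theta+\frac t2+\frac{\xi'}j-
\frac{\Theta\,\xi\,t+\xi'(\Theta+\xi)\,t}{j(j+1)}\Bigr)\Bigr).
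\end{equation}
We evaluate this by Lemma \ref{left}(a), by (\ref{right}), and by Lemma
\ref{restr}(b) for the sets $\Sigma_j$ and $\Sigma_j\cup\{x\}$. Note first that
\[
\tau(g\,\Theta\,\xi\,t)=\tau(\Gamma_x\,g\,\Theta\,t),\qquad
\tau(\Theta\,t)=\nu_j,\qquad\tau(\xi\,t)=\tau(\Gamma_xt)=\frac{j+2}2.
\]

i) Let $g\in G(\Sigma_j)$. The terms with $\xi'$ vanish, since $\xi'$ may be replaced
by $\Gamma_y$ on the left. We have $\tau(gt)=-\tau(gA_j)$ and
$\tau(\Gamma_xg\Theta t)=\frac{j+2}2\tau(g\Theta)$. Then (\ref{key}) gives
(\ref{rec1}).

ii) Let $g=\Gamma_x$. The terms with $\xi'$ vanish again, and so does
$\tau(g\Theta)$. We have $\tau(\Gamma_xg\Theta t)=-\kappa_{j+1}\nu_j$. So (\ref{key})
equals $\frac{j+2}4+\frac{j+2}{2j}\nu_j$.

iii) Let $g=\Gamma_y$. Only the terms with $\xi'$ remain, and
$\tau(\Gamma_y\xi'g')=\kappa_j\tau(g')$ for all $g'$. So (\ref{key}) equals
$\frac{j+1}2-\frac12\bigl(\nu_j+\frac{j+2}2\bigr)$.
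\end{proof}

\begin{corol}\label{pos}
The numbers $\rho_j$ and $\sigma_j$ are rational and non-negative, and
$\rho_{j+1}>\frac{2j+3}{2j+2}\,\rho_j$ for $1\le j<m$.
\end{corol}

\begin{proof}
We have $\tau(A_j^2)=-j/(2j+2)$, $\tau(B_jA_j)=0$ and
$\tau(\Gamma_{a_1}A_j)=-1/2$. Apply (\ref{rec1}) to $g=A_j,B_j,\Gamma_{a_1}$, and use
(\ref{rec2}) for the last summands of $A_{j+1}$ and $B_{j+1}$. This gives
\begin{gather*}
\nu_{j+1}=\frac{2j+1}{2j}\,\nu_j+\frac14,\qquad
\sigma_{j+1}=\frac{2j+3}{2j+2}\,\sigma_j+\frac14,\\
\rho_{j+1}=\frac{2j+3}{2j+2}\,\rho_j+\frac{j-2\nu_j}{4j(j+1)}.
\end{gather*}
By the first relation, $j+1-2\nu_{j+1}=\frac{2j+1}{2j}(j-2\nu_j)$. Since $\nu_1=0$,
all the numbers $j-2\nu_j$ are positive.
\end{proof}

\begin{propos}\label{nonzero}
For the partition {\em(\ref{shape})} we have $\tau(\eta_a\eta_b)>0$.
\end{propos}

\begin{proof}
Let $\Delta$ be the union of the first $p+1$ columns. It has shape $(p+1,p,\ldots,1)$,
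and its only removable box is diagonal. Put $K=\theta_b^{\Sigma_p}$ and
$L=\Theta_m-\Theta_p$. Then
\[
\eta_a=\theta_a^\Delta+L+\sum_{i>m}t_{aa_i},\qquad
\eta_b=H_m+(\theta_b^\Delta-K).
\]
By Lemma \ref{left}(b) we have $\tau(\theta_a^\Delta\eta_b)=0$ and
$\tau(\theta_b^\Delta L)=0$. Next,
$\tau(t_{aa_i}\eta_b)=-\tau(\eta_bt_{aa_i})=0$, by Lemma \ref{row} and by Lemma
\ref{restr}(b) for the diagram without its first row. The elements $L$ and
$\theta_b^\Delta-K$ involve disjoint sets of boxes, so they anticommute. Therefore
\[
\tau(\eta_a\eta_b)=\tau(LH_m)+\tau(KL).
\]
By (\ref{right}) and Lemma \ref{restr}(b),
$\tau(LH_m)=m\,\tau(B_mL)=m(\rho_m-\rho_p)$.

In the diagram $\Sigma_p$ we have $K=H_p-\xi_b$ and $\xi_b\bp=0$. Hence
$\tau(gK)=-p\,\tau(gB_p)$ for $g\in G(\Sigma_p)$. It follows that
$\tau(\Theta_pK)=p\rho_p$, and that $\tau(\Gamma_{a_i}K)=0$ for $i\le p$. For $i>p$
the last equality holds by Lemma \ref{restr}(b). So $\tau(KA_j)=0$ for all $j$, and
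(\ref{rec1}) gives
\[
\tau(KL)=(r-1)\,\tau(K\Theta_p),\qquad r=\prod_{j=p}^{m-1}\frac{2j+3}{2j+2}>1.
\]
The difference $K-t_{ba}$ anticommutes with $\Theta_p$. Together with (\ref{swap})
this yields
\[
K\Theta_p+\Theta_pK=t_{ba}(\Theta_p-K).
\]
Since $\Theta_1=\xi^c_{a_1}-t_{ba}$, Lemma \ref{left} gives
$\tau(t_{ba}g)=\tau(\Gamma_{a_1}g)$ for all $g$. Thus
$\tau(K\Theta_p)=\sigma_p-p\rho_p$. By Corollary \ref{pos} we have $\rho_m>r\rho_p$,
and so
\[
\tau(\eta_a\eta_b)=m(\rho_m-\rho_p)+(r-1)(\sigma_p-p\rho_p)
>(r-1)\bigl((m-p)\rho_p+\sigma_p\bigr)\ge0.\qedhere
\]
\end{proof}

\begin{theor}\label{main}
Let $\la$ be any strict partition, with $\ell$ parts. The element
$E_\la=\psi_{\La^r}T_{w_{\La^r}}^{\,-1}$ is an idempotent up to a multiplier from
$\FF^*$ if and only if $\la=(m,\ell-1,\ell-2,\ldots,1)$ for some $m\ge\ell$.
\end{theor}

\begin{proof}
If $\la$ has this form, then $z_\la$ is a scalar by Corollary \ref{suff}. It is
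non-zero by Proposition \ref{second}.

Otherwise let $i$ be the largest index with $\la_i>\ell-i+1$. Then $i\ge2$. Let $a$
and $b$ be the diagonal boxes of the rows $i-1$ and $i$. The rows $i-1,\ldots,\ell$
form an admissible diagram $\Sigma$ of the form (\ref{shape}), and
$\eta_a\eta_b\in G(\Sigma)$. By Lemma \ref{restr}(a) and Proposition \ref{nonzero} we
have $\tau(\eta_a\eta_b)\ne0$. By Proposition \ref{second}, the monomial $C_aC_b$
occurs in $z_\la$ with a non-zero coefficient. So $z_\la$ is not a scalar.
\end{proof}

For example, take $\la=(3,2)$. Then $p=1$, $m=2$ and $\rho_2=1/8$, so that
$\tau(\eta_1\eta_4)=1/4$. Hence
\[
E_\la^2=h_\la\,(y_0+y_1C_1C_4)\,E_\la,\qquad y_0=1+O(\ve),\quad
y_1=-\ve^2/8+O(\ve^3),
\]
with $y_0,y_1\in\FF$. For each $n\ge5$ the partition $(n-2,2)$ is likewise a
counterexample to the conjecture, while Theorem \ref{idem} provides an idempotent for
every strict partition.

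\begin{thebibliography}{99}

\bibitem{Cher} {\sc I.\,V.\,Cherednik}, `A new interpretation of Gelfand-Tzetlin
bases', {\it Duke Math.\ J.} 54 (1987) 563--577.

\bibitem{Gyo} {\sc A.\,Gyoja}, `A $q$-analogue of Young symmetrizer', {\it Osaka J.\
Math.} 23 (1986) 841--852.

\bibitem{IO} {\sc A.\,P.\,Isaev and O.\,V.\,Ogievetsky}, `On representations of Hecke
algebras', {\it Czech.\ J.\ Phys.} 55 (2005) 1433--1441.

\bibitem{JKLMZ} {\sc N.\,Jing, I.\,Kashuba, M.\,Liu, A.\,Molev and J.\,Zhang}, `Fusion
procedure for the Hecke-Clifford superalgebra', arXiv:2611.39520.

\bibitem{JN} {\sc A.\,R.\,Jones and M.\,L.\,Nazarov}, `Affine Sergeev algebra and
$q$-analogues of the Young symmetrizers for projective representations of the
symmetric group', {\it Proc.\ London Math.\ Soc.} 78 (1999) 481--512.

\bibitem{KMS} {\sc I.\,Kashuba, A.\,Molev and V.\,Serganova}, `On the Jucys-Murphy
method and fusion procedure for the Sergeev superalgebra', arXiv:2502.18096.

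\bibitem{LS} {\sc S.\,Li and L.\,Shi}, `Seminormal bases of cyclotomic Hecke-Clifford
algebras', arXiv:2502.15170.

\bibitem{LS2} {\sc S.\,Li and L.\,Shi}, `On (super)symmetrizing forms and Schur
elements of cyclotomic Hecke-Clifford algebras', arXiv:2511.18395.

\bibitem{Naz} {\sc M.\,L.\,Nazarov}, `Young's symmetrizers for projective
representations of the symmetric group', {\it Adv.\ Math.} 127 (1997) 190--257.

\bibitem{Olsh} {\sc G.\,I.\,Olshanski}, `Quantized universal enveloping superalgebra
of type $Q$ and a super-extension of the Hecke algebra', {\it Lett.\ Math.\ Phys.} 24
(1992) 93--102.

\bibitem{Sch} {\sc I.\,Schur}, `\"Uber die Darstellung der symmetrischen und der
alternierenden Gruppe durch gebrochene lineare Substitutionen', {\it J.\ Reine Angew.\
Math.} 139 (1911) 155--250.

\bibitem{Serg} {\sc A.\,N.\,Sergeev}, `The tensor algebra of the identity
representation as a module over the Lie superalgebras $\mathfrak{gl}(n,m)$ and $Q(n)$',
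{\it Math.\ USSR Sbornik} 51 (1985) 419--427.

\bibitem{Serg2} {\sc A.\,N.\,Sergeev}, `The Howe duality and the projective
representations of symmetric groups', {\it Represent.\ Theory} 3 (1999) 416--434.

\bibitem{WW} {\sc J.\,Wan and W.\,Wang}, `Frobenius character formula and spin generic
degrees for Hecke-Clifford algebra', arXiv:1201.2457.

\end{thebibliography}
\end{document}
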